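\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Pluricanonical forms and the Nash problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
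We give a short proof of the theorem of de Fernex and Docampo that, in
characteristic zero, terminal valuations are Nash valuations. A
pluricanonical form and Cramer's rule show that a wedge whose special arc
defines a terminal valuation is constant along a vector field transverse to
that arc. The wedge is neither specialized nor resolved, and the case of the
curve selection lemma that we use is proved directly. The argument also
applies to exceptional divisors of discrepancy less than one over a minimal
model.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety of characteristic zero. Nash showed that the arcs based
in the singular locus of $X$ form finitely many maximal irreducible families,
and that the order of vanishing along the generic arc of each family is a
divisorial valuation \cite{Nas95}. These are the \emph{Nash valuations} over
$X$. Each of them is \emph{essential}: on every resolution, its center is an
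irreducible component of the preimage of the singular locus. The Nash problem
is to decide which essential valuations arise in this way. All of them do on
surfaces, by a theorem of Fern\'andez de Bobadilla and Pe Pereira
\cite{FdBPP12}, and on toric varieties \cite{IK03}, but this is false in
general from dimension three on \cite{IK03,dF13}.

De Fernex and Docampo found a sufficient condition that is valid in every
dimension. A \emph{minimal model} over $X$ is a normal variety $Y$ with
terminal singularities, together with a projective birational morphism
$f\colon Y\to X$ for which $K_Y$ is $f$-nef. The valuations $\ord_E$, where
$E$ is an $f$-exceptional prime divisor on such a model, are the
\emph{terminal valuations} over $X$. The purpose of this paper is to give a
simpler proof of their theorem.

\begin{thm}[\cite{dFD16}]
\label{t:main}
If $\nu$ is a terminal valuation over a variety $X$, then $\nu$ is a Nash
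valuation.
\end{thm}

The minimal resolution of a normal surface is a minimal model, and every
essential valuation is given by one of its exceptional curves. So the theorem
contains the solution of the Nash problem for such surfaces.

\begin{cor}[\cite{FdBPP12}]
Over a normal surface, all essential valuations are Nash valuations.
\end{cor}

The proofs in \cite{FdBPP12} and \cite{dFD16} follow Lejeune-Jalabert's
approach \cite{LJ80} through \emph{wedges}, that is, morphisms
$\Spec K[[s,t]]\to X$. If the statement fails, Reguera's curve selection lemma
\cite{Reg06} provides a wedge that does not lift to $Y$. In \cite{FdBPP12} it
is replaced by a convergent wedge, which is excluded by an Euler
characteristic estimate. In \cite{dFD16} it is specialized to a very general
point of codimension one in $E$, the resulting rational map to $Y$ is
resolved, and relative canonical divisors on two models of the wedge are
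compared by means of the negativity lemma. To our knowledge this has been the
only proof of Theorem~\ref{t:main}; see \cite{dF16,FdBPP18} for expositions.

We also use a wedge, but we keep it at the generic point of $E$ and compute
in the ring $K[[s,t]]$ itself. This removes the specialization, the
resolution of the wedge, the theory of canonical divisors and intersection
numbers on that resolution, and the passage to a $\Q$-factorial minimal model.
Reguera's lemma is not needed either. Apart from basic properties of
discrepancies, what we use from birational geometry is the existence of a
resolution of $X$ and the ampleness of the sum of a nef divisor and an ample
one. The proof gives more than Theorem~\ref{t:main}: every exceptional divisor
over $X$ of discrepancy less than one over a minimal model defines a Nash
valuation (Theorem~\ref{t:small}).

\subsection{Outline of the proof}

Let $X$ be affine of dimension $n$. The minimal model is used only to find an
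$m$-canonical form $\omega$, regular on a resolution of $X$, with
\[
\ord_E(\omega)<m.
\]
Put $R=K[[s,t]]$, and consider a wedge $\Spec R\to X$ whose restriction to
$s=0$ defines the valuation $\ord_E$. Then $K$ contains the function field of
$E$. Besides $D_1=\partial_t$, we thus have $n-1$ derivations
$D_2,\dots,D_n$ of $R$ which differentiate the coefficients in the directions
of $E$. On functions coming from $X$, the remaining derivation $\partial_s$
agrees with a combination $\sum a_iD_i$, where $a_i\in\Frac R$.

The value of $\omega$ on any $n$ derivations of $R$ lies in $R$. By Cramer's
rule, it follows that the $m$-th power of the denominator of $a_i$ divides
$\omega(D_1,\dots,D_n)$. This series has order less than $m$, so the
denominator is a unit. Hence $\partial_s-\sum a_iD_i$ is a regular vector
field, transverse to $s=0$, along which the wedge is constant. Such a wedge
merely reparametrizes its special arc, so it cannot join that arc to a larger
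family of arcs through the singular locus.

\begin{rmk}
Several ingredients come from earlier work. The use of a Jacobian of the
wedge, computed over the ground field rather than over $K$, is due to
\cite{dFD16}; the series $\omega(D_1,\dots,D_n)$ plays the part of the
ramification divisor there. Wedges at the generic point of a divisor are
studied in \cite{Reg06,LJR12}. Lemma~\ref{l:regular} is the classical argument
for the birational invariance of plurigenera, and the vector field is
integrated as in Zariski's lemma on derivations \cite{Zar65}. The Appendix
combines Drinfeld's use of Weierstrass division \cite{Dri02} with Tougeron's
form of the implicit function theorem \cite{Tou72}. What we believe to be new
is the construction of the vector field in Proposition~\ref{p:field}.
\end{rmk}

\section{Notation and conventions}

The ground field $k$ is algebraically closed of characteristic zero, and all
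morphisms and derivations are over $k$. Throughout, $X$ is a variety of
dimension $n$, not necessarily normal, with smooth locus $X_\sm$ and singular
locus $X_\sing$. A \emph{divisor over $X$} is a prime divisor $E$ on a normal
variety with a proper birational morphism to $X$. Its image in $X$ is its
\emph{center}, and $E$ is \emph{exceptional} if the morphism is not a local
isomorphism at the generic point of $E$. We write $\cO_E$ for the valuation
ring of $\ord_E$ and $k(E)$ for its residue field.

An \emph{$m$-canonical form}, for $m\ge1$, is a nonzero element $\omega$ of
$(\wedge^n\Omega_{k(X)/k})^{\otimes m}$. By \emph{coordinates along $E$} we
mean elements $y_1,\dots,y_n\in\cO_E$ such that $y_1$ is a uniformizer and the
residues of $y_2,\dots,y_n$ are a transcendence basis of $k(E)$. Their
differentials are a basis of $\Omega_{\cO_E/k}$, and if
$\omega=g\,(dy_1\wedge\dots\wedge dy_n)^{\otimes m}$, then
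$\ord_E(\omega)=\ord_E(g)$.

Let $V$ be a normal variety birational to $X$ with $mK_V$ Cartier. The
\emph{discrepancy} $a(E,V)$ of a divisor $E$ over $V$ is determined by
\begin{equation}
\label{e:disc}
\ord_E(\omega)=m\,a(E,V)+\ord_E(\dv_V\omega).
\end{equation}
It is zero if $E$ is a divisor on $V$. If $E$ is exceptional over $V$, it is
positive when $V$ is terminal, and at least one when $V$ is smooth
\cite[\S2.3]{KM98}.

\section{The Nash problem}

\subsection{Arcs and Nash valuations}

For a field extension $K/k$, the $K$-valued points of the arc space $X_\infty$
are the \emph{arcs} $\alpha\colon\Spec K[[t]]\to X$. Evaluation at $t=0$ gives
a morphism $\pi_X\colon X_\infty\to X$. For a function $h$ regular at
$\pi_X(\alpha)$, we set $\ord_\alpha(h)=\ord_t(\alpha^\sharp h)$. A
\emph{Nash valuation} is a valuation of the form $\ord_\gamma$, where $\gamma$
is the generic point of an irreducible component of $\pi_X^{-1}(X_\sing)$.

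If $U\subset X$ is open, then $U_\infty=\pi_X^{-1}(U)$ is open in $X_\infty$.
To show that $\ord_E$ is a Nash valuation, we may therefore replace $X$ by an
affine open set meeting the center of $E$.

\subsection{Wedges and curve selection}

Let $X$ be affine. A \emph{wedge} on $X$ is a morphism
$\Phi\colon\Spec K[[s,t]]\to X$. Its \emph{special arc} $\Phi_0$ is obtained
by setting $s=0$, and its \emph{generic arc} $\Phi_\eta$ from the inclusion
$K[[s,t]]\subset K((s))[[t]]$. Thus $\ord_{\Phi_\eta}(h)$ is the exponent of
the largest power of $t$ dividing $\Phi^\sharp h$.

\begin{prop}
\label{p:select}
Let $X$ be affine, and let $E$ be a divisor over $X$ with center contained in
$X_\sing$. If $\ord_E$ is not a Nash valuation, then there are a wedge $\Phi$
on $X$ and a nonzero $h\in\cO(X)$ such that
\[
\ord_{\Phi_0}=\ord_E
\qquad\text{and}\qquad
0<\ord_{\Phi_\eta}(h)<\ord_E(h).
\]
\end{prop}

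This is a weak form of Reguera's curve selection lemma
\cite[Corollary~4.8]{Reg06}, which is the point of departure of the earlier
proofs. We prove it from scratch in the Appendix.

\section{Vector fields on a wedge}
\label{s:fields}

In this section $X$ is affine, $E$ is a divisor over $X$, and $\omega$ is an
$m$-canonical form that is regular on a resolution $X'\to X$. We put
$R=K[[s,t]]$ and fix a wedge $\Phi\colon\Spec R\to X$ with
$\ord_{\Phi_0}=\ord_E$.

Since $\ord_E$ is finite on nonzero functions, the map $\cO(X)\to R/sR$ is
injective. We may therefore regard $\cO(X)$ as a subring of $R$, and $k(X)$ as
a subfield of the localization $R_{(s)}$. Write $\bar g\in K((t))$ for the
class of $g\in R_{(s)}$ modulo $s$. Then
\begin{equation}
\label{e:ord}
\ord_t(\bar g)=\ord_E(g)\qquad\text{for all }g\in k(X).
\end{equation}

\subsection{Evaluating a form}

A derivation of $R$ extends to $\Frac R$ and preserves every localization of
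$R$. Given derivations $\xi_1,\dots,\xi_n$ of $R$, write
$\omega=g\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$ with $g,z_j\in k(X)$, and
set
\[
\omega(\xi_1,\dots,\xi_n)=g\cdot\det(\xi_iz_j)^m\in\Frac R.
\]
This does not depend on how $\omega$ is written, because each $\xi_i$ induces
a $k(X)$-linear map $\Omega_{k(X)/k}\to\Frac R$.

\begin{lem}
\label{l:regular}
For all derivations $\xi_1,\dots,\xi_n$ of $R$, we have
$\omega(\xi_1,\dots,\xi_n)\in R$.
\end{lem}

\begin{proof}
Let $\fp\subset R$ be a prime of height one. By the valuative criterion of
properness for $X'\to X$, the valuation ring $R_\fp$ contains $\cO_{X',x}$ for
some point $x\in X'$. Since $X'$ is smooth and $\omega$ is regular at $x$, we
can take $g,z_1,\dots,z_n$ in $\cO_{X',x}$. Then $g$ and all $\xi_iz_j$ lie in
$R_\fp$, and hence so does $\omega(\xi_1,\dots,\xi_n)$. As $R$ is normal, it
is the intersection of the rings $R_\fp$.
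\end{proof}

\subsection{A transverse vector field}

\begin{prop}
\label{p:field}
If $\ord_E(\omega)<m$, then there is a derivation $\theta$ of $R$ which
vanishes on $\cO(X)$ and satisfies $\theta(s)=1$.
\end{prop}

\begin{proof}
Let $y_1,\dots,y_n$ be coordinates along $E$. By \eqref{e:ord}, the series
$\bar y_j$ lie in $K[[t]]$, the series $\bar y_1$ has order one, and
$g\mapsto\bar g(0)$ induces an embedding $k(E)\subset K$. In particular, the
constant terms $c_2,\dots,c_n$ of $\bar y_2,\dots,\bar y_n$ are algebraically
independent over $k$. As the characteristic is zero, there are derivations
$D_2,\dots,D_n$ of $K$ with $D_ic_j=\delta_{ij}$. We let them act on power
series coefficient by coefficient, and we put $D_1=\partial_t$.

Each $D_i$ kills $s$ and commutes with reduction modulo $s$. The matrix
$(D_i\bar y_j)$ has entries in $K[[t]]$, and at $t=0$ it is upper triangular
with diagonal $(\bar y_1'(0),1,\dots,1)$. Its determinant is thus a unit of
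$K[[t]]$. So the matrix $(D_iy_j)$ is invertible over $\Frac R$, and by
\eqref{e:ord} the element $J=\omega(D_1,\dots,D_n)$ of $R$ satisfies
\begin{equation}
\label{e:J}
\ord_t(\bar J)=\ord_E(\omega)<m.
\end{equation}

Let $a_1,\dots,a_n\in\Frac R$ be the solution of the linear system
\[
\partial_sy_j=\sum_{i=1}^n a_i\,D_iy_j\qquad(j=1,\dots,n).
\]
The derivation $\theta=\partial_s-\sum a_iD_i$ of $\Frac R$ satisfies
$\theta(s)=1$. It vanishes on $k(X)$, since it kills the $y_j$ and the $dy_j$
span $\Omega_{k(X)/k}$. It remains to show that $a_i\in R$. By Cramer's rule
and Lemma~\ref{l:regular},
\[
a_i^m\,J=\omega(D_1,\dots,D_{i-1},\partial_s,D_{i+1},\dots,D_n)\in R.
\]
The ring $R$ is factorial, so if $b$ is the denominator of $a_i$ in lowest
terms, then $b^m$ divides $J$. Now \eqref{e:J} gives $m\ord_t(\bar b)<m$.
Hence $b$ has nonzero constant term, and is a unit.
\end{proof}

\begin{cor}
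\label{c:rigid}
If $\ord_E(\omega)<m$, then $\ord_{\Phi_\eta}(h)\in\{0,\ord_E(h)\}$ for every
nonzero $h\in\cO(X)$.
\end{cor}

\begin{proof}
With $\theta$ as in the proposition, define $\rho\colon R\to R$ by the
$s$-adically convergent series
\[
\rho(g)=\sum_{j\ge0}\frac{(-s)^j}{j!}\,\theta^j(g).
\]
By the Leibniz rule, $\rho$ is a ring homomorphism. It fixes the elements of
$\cO(X)$, and we have $\rho(s)=0$ and $\rho(t)\equiv t\pmod s$. Let
$d=\ord_E(h)$. By \eqref{e:ord} we can write $h=t^dv+sw$ with $v,w\in R$ and
$v$ a unit. Applying $\rho$, we get
\[
h=\rho(t)^d\,\rho(v).
\]
Here $\rho(v)$ is a unit, and $\rho(t)$ is not divisible by $t^2$. So
$\ord_{\Phi_\eta}(h)$ is $d$ if $t$ divides $\rho(t)$, and is zero otherwise.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

It remains to produce the form $\omega$.

\begin{lem}
\label{l:form}
Let $f\colon Y\to X$ be a minimal model over an affine variety, and let $E$ be
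an exceptional divisor over $X$ with $a(E,Y)<1$. Then for some $m$ there is an
$m$-canonical form $\omega$, regular on every resolution of $X$, with
$\ord_E(\omega)<m$. Moreover, the center of $E$ is contained in $X_\sing$.
\end{lem}

\begin{proof}
Let $H$ be an $f$-ample line bundle. Since $f$ is birational and $X$ is
affine, $f_*H^{-1}$ has a nonzero global section. Its zero divisor is an
effective Cartier divisor $B$ on $Y$ such that $-B$ is $f$-ample. Choose
$l\ge1$ such that $lK_Y$ is Cartier and
\[
a(E,Y)+\ord_E(B)/l<1.
\]
As $K_Y$ is $f$-nef, $lK_Y-B$ is $f$-ample by Kleiman's criterion
\cite[Theorem~1.44]{KM98}, and thus ample. So some multiple $r(lK_Y-B)$ has a
section that does not vanish at the generic point of the center of $E$ on $Y$.
Put $m=rl$. This section is an $m$-canonical form $\omega$ with
$\dv_Y\omega\ge rB$, and equality holds near that point. By \eqref{e:disc},
\[
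\ord_E(\omega)=m\,a(E,Y)+r\ord_E(B)<m.
\]
Since $\dv_Y\omega\ge0$ and $Y$ is terminal, \eqref{e:disc} also shows that
$\omega$ has no pole along any divisor over $X$. Hence it is regular on every
resolution.

A resolution is an isomorphism over the points of codimension one of $X_\sm$,
so $\omega$ is regular on $X_\sm$. If the center of $E$ met $X_\sm$, then
\eqref{e:disc} with $V=X_\sm$ would give $\ord_E(\omega)\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $\nu=\ord_E$, where $E$ is an exceptional prime divisor on a minimal
model $Y$ over $X$. We may assume that $X$ is affine. Since $a(E,Y)=0$,
Lemma~\ref{l:form} shows that $E$ has center in $X_\sing$, and provides a form
$\omega$ as in \S\ref{s:fields} with $\ord_E(\omega)<m$. If $\nu$ were not a
Nash valuation, Proposition~\ref{p:select} would give a wedge $\Phi$ with
$\ord_{\Phi_0}=\ord_E$ and a nonzero function $h$ with
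$0<\ord_{\Phi_\eta}(h)<\ord_E(h)$. This contradicts Corollary~\ref{c:rigid}.
\end{proof}

\section{Divisors of discrepancy less than one}

The equality $a(E,Y)=0$ was used only to apply Lemma~\ref{l:form}. The same
proof therefore gives the following statement.

\begin{thm}
\label{t:small}
Let $Y$ be a minimal model over a variety $X$, and let $E$ be an exceptional
divisor over $X$ with $a(E,Y)<1$. Then $\ord_E$ is a Nash valuation over $X$.
\end{thm}

If $X$ itself has terminal singularities, then it has no terminal valuations,
but Theorem~\ref{t:small} applies with $Y=X$. For terminal threefolds of type
$cA/r$, the conclusion is contained in a theorem of Chen, who identifies the
Nash valuations with the exceptional divisors over the singular point of
discrepancy at most one \cite{Che19}. Lin proved it for type $cAx/2$, and
conjectured that over a terminal threefold point of index $r$ every divisor of
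discrepancy $1/r$ defines a Nash valuation \cite{Lin25}.
Theorem~\ref{t:small} confirms this for $r\ge2$. It says nothing about $r=1$.

\begin{eg}
The inequality in Theorem~\ref{t:small} must be strict. Let $Y$ be the minimal
resolution of a singular normal surface, and let $E$ be obtained by blowing up
a point on an exceptional curve. Then $a(E,Y)=1$, and $\ord_E$ is not even
essential.

To see where the proof stops, let $E$ be the exceptional curve of the blow-up
of the origin in $\A^2$, let $\omega=dx\wedge dy$, and consider the wedge
$(x,y)=(t,ct+s)$ over $K=k(c)$. Here $\ord_E(\omega)=m=1$ and $J=t$, and the
vector field $\theta=\partial_s-t^{-1}\partial_c$ has a pole.
\end{eg}

\appendix

\section{Curve selection}

We prove Proposition~\ref{p:select}. The local rings of $X_\infty$ need not be
Noetherian, so we first replace a family of arcs by an approximate family
having finitely many coefficients. We select a curve there, and then correct
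the error. The correction alters the special arc only to high order, which is
harmless by the next lemma.

\begin{lem}
\label{l:jet}
Let $E$ be a divisor over an affine variety $X$. There is an integer $r\ge2$
such that, if two arcs $\alpha,\beta\colon\Spec K[[t]]\to X$ agree modulo
$t^r$ and $\ord_\alpha=\ord_E$, then $\ord_\beta=\ord_E$.
\end{lem}

\begin{proof}
The ring $\cO_E$ is a localization of a subring $\cO(X)[b_1/b,\dots,b_l/b]$,
where $b,b_i\in\cO(X)$. Take $r=\ord_E(b)+2$. Then $\beta^\sharp(b)\ne0$, and
$\beta^\sharp(b_i/b)$ is a power series congruent to $\alpha^\sharp(b_i/b)$
modulo $t^2$. It follows that $\beta^\sharp$ extends to a homomorphism
$\cO_E\to K[[t]]$ congruent to $\alpha^\sharp$ modulo $t^2$. This extension
sends a uniformizer to a series of order one.
\end{proof}

We also recall Weierstrass division, in a form that requires no Noetherian
hypothesis.

\begin{lem}
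\label{l:W}
Let $\Lambda$ be a ring that is separated and complete with respect to an
ideal $\mathfrak a$. Let $g=g_0+t^dv$, where $v\in\Lambda[[t]]$ is a unit and
$g_0$ is a polynomial of degree less than $d$ with coefficients in
$\mathfrak a$. Then every element of $\Lambda[[t]]$ is uniquely of the form
$gQ+P$ with $Q\in\Lambda[[t]]$ and $P$ a polynomial of degree less than $d$.
Moreover, $g$ is a unit times a monic polynomial of degree $d$ congruent to
$t^d$ modulo $\mathfrak a$.
\end{lem}

\begin{proof}
Filter series by requiring all coefficients to lie in $\mathfrak a^j$. The map
$(Q,P)\mapsto t^dvQ+P$ is an isomorphism of complete filtered modules, and
$Q\mapsto g_0Q$ raises the filtration. Hence their sum is an isomorphism. If
$t^d=gQ+P$, then $P\equiv0$ and $vQ\equiv1$ modulo $\mathfrak a$, so $Q$ is a
unit and $g=Q^{-1}(t^d-P)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:select}]
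An isomorphism $\widehat{\cO}_E\cong k(E)[[t]]$ defines a point
$\alpha\in\pi_X^{-1}(X_\sing)$ with $\ord_\alpha=\ord_E$. Let $M$ be an
irreducible component of $\pi_X^{-1}(X_\sing)$ containing $\alpha$, with its
reduced structure, and let $\gamma$ be its generic point. The ring
$A=\cO_{M,\alpha}$ is a local domain; let $\kappa$ be its residue field. Embed
$X$ in $\A^N$. The universal arc gives a point $x\in A[[t]]^N$ of $X$ which
induces $\gamma$ over $\Frac A$ and $\alpha$ over $\kappa$. Thus
$\ord_\gamma\le\ord_E$ on $\cO(X)$. As $\ord_E$ is not a Nash valuation, the
inequality is strict for some polynomial $h_1$ outside the ideal $I_X$ of $X$.

Let $e=N-n$, and choose $F=(F_1,\dots,F_e)$ in $I_X$ generating this ideal at
a smooth point of $X$. There is a polynomial $h_2\notin I_X$ with
$h_2I_X\subset(F_1,\dots,F_e)$. After reordering the variables, the Jacobian
determinant $\delta$ of $F$ with respect to the first $e$ variables is not in
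$I_X$. It vanishes on $X_\sing$, by the Jacobian criterion. Setting
$h=\delta h_1h_2$ and $d=\ord_E(h)$, we obtain
\[
0<\ord_\gamma(h)<d.
\]
Fix $r$ as in Lemma~\ref{l:jet}.

\smallskip
\emph{Step 1: reduction to finitely many coefficients.}
Let $I\subset A$ be the ideal generated by the coefficients of
$1,t,\dots,t^{d-1}$ in $h(x)$. It is nonzero, proper and finitely generated,
so $I^j\ne I^{j+1}$ for all $j$ by Nakayama's lemma. Because $I$ is finitely
generated, the $I$-adic completion $\Lambda$ of $A$ is $I\Lambda$-adically
complete, and $\Lambda/I^j\Lambda=A/I^j$ \cite[Tag~05GG]{Sta}. Hence $\Lambda$
is local with residue field $\kappa$, and $I\Lambda$ is not nilpotent.

By Lemma~\ref{l:W}, in $\Lambda[[t]]$ the series $h(x)$ is a unit times a
polynomial
\[
q=t^d+q_{d-1}t^{d-1}+\dots+q_0,\qquad q_i\in I\Lambda.
\]
Comparing coefficients, we see that $q_0=0$ and that the $q_i$ generate
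$I\Lambda$. So some $q_\ell$ is not nilpotent. Let $p\in\Lambda[t]^N$ be the
remainder of $x$ on division by $q^{r+2}$. Then
\begin{equation}
\label{e:approx}
q^{r+2}\mid F_i(p)\quad(i=1,\dots,e)
\qquad\text{and}\qquad q\mid h(p)
\end{equation}
in $\Lambda[[t]]$. Let $C\subset\Lambda$ be the $k$-algebra generated by the
coefficients of $p$ and $q$, localized at the kernel of its map to $\kappa$.
This is a Noetherian local ring. Since $q$ is monic and the remainder in
Lemma~\ref{l:W} is unique, \eqref{e:approx} holds in $C[t]$.

\smallskip
\emph{Step 2: selection of a curve.}
Take the quotient of $C$ by a prime not containing $q_\ell$. Being a
Noetherian local domain which is not a field, it is dominated by a discrete
valuation ring \cite[Tag~00PH]{Sta}. Completing, we get a local homomorphism
$C\to K[[s]]$ that does not kill $q_\ell$. After enlarging $K$, we may assume
that the induced embedding of the residue field of $C$ in $K$ extends to
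$\kappa$. From now on, $p$ and $q$ denote their images over $R=K[[s,t]]$. They
satisfy \eqref{e:approx}, and
\[
0<\ord_t(q)<d,\qquad q\equiv t^d\pmod s,\qquad
p\equiv\alpha\pmod{s,\,t^{d(r+2)}}.
\]
Both $h(p)$ and $q$ have order $d$ modulo $s$, so $h(p)$ is a unit times $q$.
In particular, $\Delta=\delta(p)$ divides $q$, and therefore
$F(p)=\Delta^2q^rw$ for some $w\in R^e$.

\smallskip
\emph{Step 3: correction of the error.}
Let $T$ be the $e\times e$ Jacobian matrix at $p$ whose determinant is
$\Delta$, and let $T^*$ be its adjugate. For $z\in R^e$, put
$x'=p+\Delta q^r(z,0)$. By Taylor's formula, there is a polynomial map $G$
with coefficients in $R$ such that
\[
F(x')=\Delta^2q^rw+\Delta q^r\,Tz+\Delta^2q^{2r}G(z)
=\Delta q^r\,T\big(z+T^*w+q^rT^*G(z)\big).
\]
The map $z\mapsto-T^*w-q^rT^*G(z)$ is a contraction of $R^e$ for the
$(s,t)$-adic metric. Taking $z$ to be its fixed point, we get $F(x')=0$.

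Since $x'\equiv p\pmod{q^r}$ and $r\ge2$, the series $h(x')$ is again a unit
times $q$. Thus $h_2(x')\ne0$, so all of $I_X$ vanishes at $x'$, and $x'$
defines a wedge $\Phi$ on $X$. We have $\ord_{\Phi_\eta}(h)=\ord_t(q)$, which
lies strictly between $0$ and $d$. Finally, $\Phi_0$ agrees with $\alpha$
modulo $t^r$, so $\ord_{\Phi_0}=\ord_E$ by Lemma~\ref{l:jet}.
\end{proof}

\end{document}
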